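# Resonance eigenfunction theorem for chaotic maps with a weakly reflecting opening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical limit of resonance eigenfunctions is determined for chaotic quantum maps whose opening reflects weakly and randomly. For reflection amplitude $h^K$, every eigenfunction with decay rate above an explicit threshold approaches an explicit conditionally invariant measure. The threshold tends to the natural decay rate as $K\to0$. A suitable reflection profile produces any continuous family of conditionally invariant measures within the support of the natural measure. Hence no classical rule can describe all quantizations that agree to order $h^K$. For baker maps we also decide when the saddle-distance measures of Clauß et al. converge, and compute their limit.

*Introduction.*—In a closed system with ergodic classical dynamics, almost all eigenfunctions become uniform in phase space [1]. This statement is robust: it survives any change of the propagator whose norm vanishes with Planck's constant $h$. For chaotic scattering systems one would like a counterpart that assigns a classical measure to each decay rate $\gamma$.

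Resonance eigenfunctions concentrate on the backward-trapped set [2,3], and their semiclassical limits are conditionally invariant [4]. There are infinitely many such measures for each $\gamma$, and Nonnenmacher and Rubin asked which of them occur [4]. Rigorous answers exist for special eigenfunctions of the Walsh-quantized baker map [4,5]. For general systems there are three proposals:

- Körber, Bäcker, and Ketzmerick used a measure proportional to the natural measure on the opening [6].
- Clauß, Körber, Bäcker, and Ketzmerick weighted it by the temporal distance to the $h$-resolved saddle [7]. They left open whether these measures converge as $h\to0$. Later numerics showed good but imperfect agreement with eigenfunctions [8].
- Ketzmerick, Lorenz, and Schmidt conjectured a relative-entropy criterion for Ulam matrices [9], building on a local random vector model [10]. This gives the best numerical agreement so far.

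All three proposals concern all decay rates above the natural one, and none has a published proof.

In this paper we prove a limit theorem for every individual eigenfunction, for general chaotic maps with a weakly reflecting opening. We then show that every continuous family of admissible measures is the limit for some unitary propagator within $O(h^K)$ of a given one. This is a converse to the theorem of Ref. [4]. Finally we answer the convergence question of Ref. [7] for baker maps.

*Resonance eigenfunction theorem.*—Let $M$ be an area-preserving bijection of the unit torus $\Gamma$, and let $\Omega$ be the opening. Let $\mathcal S\supset\partial\Omega$ be a finite union of curves of finite length. On every disc disjoint from $\mathcal S$, we assume that $M^{-1}$ has Lipschitz constant $\Lambda\ge2$. Put

$$B_\ell=\{x: M^{-1}x,\dots,M^{-\ell}x\notin\Omega\},\qquad \ell(x)=\sup\{\ell:x\in B_\ell\}.$$

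The backward-trapped set is $\Gamma_{\rm b}=\bigcap_\ell B_\ell$.

A probability measure is conditionally invariant with rate $\gamma>0$ if $\mu(M^{-1}A\setminus\Omega)=e^{-\gamma}\mu(A)$ for all Borel sets $A$. These measures are exactly

$$\mu_\gamma[\nu]=(1-e^{-\gamma})\sum_{j\ge0}e^{-\gamma j}(M^{-j})_*\nu, \tag{1}$$

with $\nu$ a probability measure on $\Omega\cap\Gamma_{\rm b}$ [4,11]. Chaos enters through the existence of the natural measure.

**(C)** For some $b,\gamma_{\rm nat}>0$, the measures $e^{\gamma_{\rm nat}\ell}1_{B_\ell}\,dx$ converge weakly to $b\,\mu_{\rm nat}$. Here $\mu_{\rm nat}$ is conditionally invariant with rate $\gamma_{\rm nat}$, has no atoms, and satisfies $\mu_{\rm nat}(\mathcal S)=0$.

The Hilbert space has dimension $N=1/h$. With the usual coherent states we define $\mathrm{Op}(a)=N\int a(x)|x\rangle\langle x|\,dx$. Then $\mathrm{Op}(1)=1$, $\langle x|x\rangle=1+O(h^\infty)$, and $\langle y|x\rangle=O(h^\infty)$ for $d(x,y)\ge h^{1/3}$. The Husimi measure of a unit vector is $\mathcal H_\psi(a)=\langle\psi|\mathrm{Op}(a)|\psi\rangle$.

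The closed propagator $U$ is unitary, and $P$ is an orthogonal projector of rank $n$. We require only that wave packets follow the classical dynamics.

**(Q)** Uniformly for $d(x,\mathcal S)\ge h^{1/3}$, one has $P|x\rangle=1_\Omega(x)|x\rangle+O(h^\infty)$, and $\langle y|U^\dagger|x\rangle=O(h^\infty)$ whenever $d(y,M^{-1}x)\ge h^{1/3}$.

Resonance eigenfunctions solve $U(1-P)\psi=z\psi$, with decay rate given by $|z|^2=e^{-\gamma}$.

We now place a barrier with reflection matrix $R$, $\|R\|\le1/2$, at the opening. For $u\in\ker P$ and $v'\in\operatorname{Ran}P$, solve

$$U(u+v)=u'+\xi,\qquad v=R\xi+\sqrt{1-RR^\dagger}\,v'$$

for $u'\in\ker P$ and $v,\xi\in\operatorname{Ran}P$. The solution is unique because $1-PUR$ is invertible. Define

$$U_R(u+v')=u'+\sqrt{1-R^\dagger R}\,\xi-R^\dagger v'. \tag{2}$$

The barrier map $(\xi,v')\mapsto(v,\sqrt{1-R^\dagger R}\,\xi-R^\dagger v')$ is unitary. Hence $U_R$ is unitary, and the same equations give $\|U_R-U\|=O(\|R\|)$.

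Fix $K>0$ and a Lipschitz profile $w:\Gamma\to(0,1]$. On $\operatorname{Ran}P$ set

$$R=\delta\,G\,W^{1/2},\qquad \delta=h^K,\qquad W=P\,\mathrm{Op}(w)P,$$

where $G$ has independent centered complex Gaussian entries of variance $1/n$. On the exponentially unlikely event $\|G\|>3$ we put $U_R=U$. Define

$$\theta=\min\Big\{\frac15,\frac{\gamma_{\rm nat}}{13\ln\Lambda}\Big\},\qquad \gamma_K=\Big(1+\frac{2K}{\theta}\Big)\gamma_{\rm nat},\qquad \omega(\gamma)=\frac{2\gamma_{\rm nat}}{\gamma-\gamma_{\rm nat}} .$$

Throughout, $I$ is a compact interval in $(\gamma_K,\infty)$, so that $K\omega(\gamma)<\theta$ on $I$. Let

$$F_\gamma(u)=\sum_{\ell\in\mathbb Z}\frac{e^{-\gamma_{\rm nat}\ell}}{e^{-\gamma\ell}+u},\qquad d\nu^w_{\gamma,s}\propto F_\gamma(sw)\,1_\Omega\,d\mu_{\rm nat}, \tag{3}$$

normalized to mass one. With $b_0=b(1-e^{-\gamma_{\rm nat}})$, let $s_*=s_*(\gamma,h)$ be the unique solution of

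$$\delta^2b_0\int_\Omega w\,F_\gamma(s_*w)\,d\mu_{\rm nat}=|\Omega| .$$

We write $d_W$ for the Wasserstein distance, which metrizes weak convergence.

**Theorem 1.** *Assume (C) and (Q). As $h\to0$, the following hold in probability for the open map $U_R(1-P)$.*

*(i) The maximum of $d_W(\mathcal H_\psi,\mu_\gamma[\nu^w_{\gamma,s_*}])$ over all eigenfunctions with decay rate $\gamma\in I$ tends to zero.*

*(ii) For $\gamma'<\gamma''$ in $I$, the number of resonances with decay rate in $[\gamma',\gamma'']$ is $N^{1-K\omega(\gamma'')+o(1)}$.*

**Theorem 2.** *Assume (C) and (Q). Let $(\nu_\gamma)_{\gamma\in I}$ be any weakly continuous family of probability measures on the support of $\mu_{\rm nat}|_\Omega$. If $M$ is discontinuous, assume that each $M^{-j}$ is continuous $\nu_\gamma$-almost everywhere. Then there are unitary operators $U'$ with $\|U'-U\|=O(h^K)$ such that*

$$\max_{\psi:\ \gamma\in I} d_W\big(\mathcal H_\psi,\mu_\gamma[\nu_\gamma]\big)\longrightarrow0,$$

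*where the maximum runs over all eigenfunctions of $U'(1-P)$ with decay rate in $I$. The count (ii) holds for these operators.*

Small $K$ reaches every decay rate above $\gamma_{\rm nat}$. Large $K$ shows that fast-decaying eigenfunctions respond to perturbations of arbitrarily high order in $h$.

The mechanism is that escaping orbits act as Jordan blocks [12], and Jordan blocks of logarithmic length are sensitive to polynomially small noise [13]. The sensitivity of single approximate eigenfunctions is familiar, see Ref. [4]. The theorems control all exact eigenfunctions at once.

*Reduction to the opening.*—Let $U_R(1-P)\psi=z\psi$ with $0<|z|<1$. In Eq. (2) we then have $u=(1-P)\psi$, $v'=0$, and $u'=zu$. Writing $\xi=z\zeta$ gives

$$u+zR\zeta=zU^\dagger(u+\zeta),\qquad P\psi=\sqrt{1-R^\dagger R}\,\zeta .$$

Project the first equation with $1-P$ and with $P$. It is equivalent to $u+\zeta=\Psi\zeta$ and

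$$\Theta(z)\zeta=R\zeta,\qquad \Psi(z)=\sum_{j\ge0}[z(1-P)U^\dagger]^jP,\qquad \Theta=PU^\dagger\Psi. \tag{4}$$

Here $\Theta$ is the characteristic function of the truncated propagator [14]. Thus the resonances are the zeros of $\det(\Theta-R)$, and

$$\|\psi-\Psi\zeta\|\le\|R\|^2\|\Psi\zeta\| .$$

For Lipschitz $a$ and $s>0$, define on $\operatorname{Ran}P$

$$O_a=\Psi^\dagger\mathrm{Op}(a)\Psi,\qquad Q_s=\Theta^\dagger\Theta+sW.$$

Their classical counterparts are

$$a_\gamma=\sum_{j\ge0}e^{-\gamma j}a\circ M^{-j},\qquad g_s=e^{-\gamma\ell(x)}+sw(x).$$

**Lemma 1.** *For fixed $k$, uniformly in $\gamma\in I$, $\arg z$, and $h^k\le s\le1$,*

$$\frac sN\operatorname{tr}(O_aQ_s^{-1})=\int_\Omega\frac{s\,a_\gamma}{g_s}\,dx+O(h^\theta+s),$$

$$\frac1N\ln\det Q_s=\int_\Omega\ln g_s\,dx+O(h^\theta\ln N).$$

*The first formula also holds with $(W,w)$ in place of $(O_a,a_\gamma)$.*

*Proof.* Let $L=\lfloor\ln N/(13\ln\Lambda)\rfloor$. Call $x\in\Omega$ regular if $\ell(x)<L$ and the points $M^{-j}x$, $0\le j\le L$, are farther than $h^{1/4}$ from $\mathcal S$. By (C) and area preservation, the rest of $\Omega$ has area $O(e^{-\gamma_{\rm nat}L}+Lh^{1/4})=O(h^\theta)$.

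Fix a regular $x$ and put $v_j=U^{-j}|x\rangle$. For $j\le L$, let $Z_j$ be the disc about $M^{-j}x$ of radius

$$r_j=(2\Lambda^j-1)h^{1/3}=o(h^{1/4}),$$

and let $\Pi_j=\mathrm{Op}(1_{Z_j})$. Since $r_{j+1}\ge\Lambda r_j+h^{1/3}$, assumption (Q) gives $\|(1-\Pi_{j+1})U^\dagger\Pi_j\|=O(h^\infty)$. As $0\le\Pi_j\le1$, these errors add, so $v_j=\Pi_jv_j+O(h^\infty)$. Using (Q) and $\mathrm{Op}(f)^2\le\mathrm{Op}(f^2)$ for real $f$, we obtain

$$Pv_j=1_\Omega(M^{-j}x)v_j+O(h^\infty),\qquad \mathrm{Op}(a)v_j=a(M^{-j}x)v_j+O(h^{1/4}).$$

Write $\ell=\ell(x)$. Up to $O(h^\infty)$, the vectors $v_0$ and $v_{\ell+1}$ lie in $\operatorname{Ran}P$, while $v_1,\dots,v_\ell$ lie in $\ker P$. To this accuracy $v_0,\dots,v_\ell$ are therefore orthonormal, and

$$\Psi|x\rangle=\sum_{j\le\ell}z^jv_j,\qquad \Theta|x\rangle=z^\ell v_{\ell+1},\qquad \Theta^\dagger v_{\ell+1}=\bar z^{\ell}|x\rangle .$$

It follows that

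$$\langle x|O_a|x\rangle=a_\gamma(x)+O(e^{-\gamma\ell}+h^{1/4}),\qquad \|(Q_s-g_s(x))P|x\rangle\|=O(sh^{1/4}).$$

Both $Q_s$ and $g_s$ are at least $s\min w$. On this range $s/t$ and $\ln t$ have Lipschitz constant $O(1/s)$. By the spectral theorem, $sQ_s^{-1}$ and $\ln Q_s$ act on $P|x\rangle$ as the numbers $s/g_s(x)$ and $\ln g_s(x)$, up to $O(h^{1/4})$.

Insert this into $\operatorname{tr}A=N\int\langle x|A|x\rangle dx$. The error $e^{-\gamma\ell}$ contributes $O(s)$, because $e^{-\gamma\ell}\le g_s$. Irregular points and the $h^{1/3}$-neighborhood of $\mathcal S$ contribute their area times $O(1)$, or times $O(\ln N)$ for the logarithm. The remaining points outside $\Omega$ contribute $O(h^\infty)$. ∎

The same trace formula gives $n/N\to|\Omega|$.

Put $\alpha=\gamma_{\rm nat}/\gamma<1$. Shifting the summation index in Eq. (3) gives

$$F_\gamma(e^{-\gamma}u)=e^{\gamma-\gamma_{\rm nat}}F_\gamma(u). \tag{5}$$

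So $u^{1-\alpha}F_\gamma(u)$ is periodic in $\ln u$. Consequently, uniformly for $\gamma\in I$ and $u>0$,

$$F_\gamma(u)\asymp u^{\alpha-1},\qquad 0<c\le-uF_\gamma'(u)/F_\gamma(u)\le1. \tag{6}$$

**Lemma 2.** *For $f=w$ or $f=a_\gamma$, uniformly in $\gamma\in I$ as $s\to0$,*

$$\int_\Omega\frac f{g_s}\,dx=b_0\int_\Omega fF_\gamma(sw)\,d\mu_{\rm nat}+o(s^{\alpha-1}).$$

*Proof.* Conditional invariance gives $\mu_{\rm nat}(M^j\mathcal S)=0$ for $j\ge0$. Hence $f1_\Omega$ is continuous $\mu_{\rm nat}$-almost everywhere. Let $\Omega_\ell=\Omega\cap(B_\ell\setminus B_{\ell+1})$. By (C), $e^{\gamma_{\rm nat}\ell}1_{\Omega_\ell}dx$ converges to $b_0\mu_{\rm nat}|_\Omega$ on bounded functions with this continuity.

Write $s=e^{-\gamma m}s'$ with $m$ an integer and $1\le s'<e^\gamma$. The left-hand side equals

$$e^{(\gamma-\gamma_{\rm nat})m}\sum_{k\ge-m}e^{-\gamma_{\rm nat}k}\;e^{\gamma_{\rm nat}(m+k)}\!\int_{\Omega_{m+k}}\frac{f\,dx}{e^{-\gamma k}+s'w}.$$

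The $k$th term of the sum is $O(\min\{e^{-\gamma_{\rm nat}k},e^{(\gamma-\gamma_{\rm nat})k}\})$, which is summable. Each term converges as $m\to\infty$. The convergence is uniform in $(\gamma,s')$, since the integrands form a precompact set in the supremum norm. Equation (5) finishes the proof. ∎

*Random reflection.*—We need one random-matrix estimate. It uses the Kac–Rice approach to non-Hermitian eigenvectors, see Ref. [15]. Gaussian eigenvector statistics for related ensembles are proved in Ref. [16].

Let $X(z)$ be an $n\times n$ matrix, holomorphic near a closed annulus $\mathcal D$. Suppose that for each $z\in\mathcal D$ there is $y\ge y_0>0$ such that $\Sigma=(X^\dagger X+y)^{-1}$ has trace $n$. By concavity,

$$\Phi:=\max_{t\ge0}\,[\ln\det(X^\dagger X+t)-nt]=-\ln\det\Sigma-ny .$$

**Lemma 3.** *(a) Let $O(z)$ be continuous and Hermitian with $\|O\|\le1$, and let $2/n\le\tau\le1$. Except with probability $12|\mathcal D|\max\|X'\|^2\,n^4e^{-ny_0\tau^2/16}$, every $z\in\mathcal D$ and every unit vector $\phi\in\ker(X(z)+G)$ satisfy*

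$$\big|\langle\phi|O|\phi\rangle-n^{-1}\operatorname{tr}O\Sigma\big|\le\tau .$$

*(b) For each $z$, the variable $\ln|\det(X+G)|^2$ has mean $\Phi+O(\ln n)$ and variance $O(n)$, with absolute constants.*

*Proof.* Let $Z$ be an $m\times m$ matrix, $m\le n$, and let $\tilde G$ be Gaussian with entry variance $1/n$. Diagonalize $Z$ by its singular value decomposition and expand in principal minors of $\tilde G$, which are uncorrelated. With $e_j$ the elementary symmetric polynomials of the eigenvalues,

$$\mathbb E|\det(Z+\tilde G)|^2=\sum_{k=0}^m\frac{k!}{n^k}e_{m-k}(Z^\dagger Z)\le6n^{3/2}\max_{1\le k\le n}e^{-k}\det(Z^\dagger Z+k/n). \tag{7}$$

The inequality uses $k!\le e\sqrt k\,(k/e)^k$. The term $k=0$ is bounded by $\det(Z^\dagger Z+1/n)$.

(a) The map $(G,z,\phi)\mapsto(X(z)+G)\phi$ is a submersion for $\phi\neq0$. By Sard's theorem, its zeros in $\mathcal D\times\mathbb{CP}^{n-1}$ are almost surely nondegenerate. In particular the zeros of $\det(X+G)$ are simple.

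Let $\mathcal B_z$ be the set of directions that violate the claimed bound. The Kac–Rice formula [17] gives the expected number of violating zeros as

$$\int_{\mathcal D}d^2z\int_{\mathcal B_z}d\phi\,\Big(\frac n\pi\Big)^ne^{-n\|X\phi\|^2}\,\mathbb E\big|\det[X'\phi,\,(X+G)V]\big|^2 .$$

Here $V$ is an isometry onto $\phi^\perp$, and $d\phi$ is the surface measure of the unit sphere divided by $2\pi$. Conditioning on $G\phi=-X\phi$ has no effect, because $GV$ is independent of $G\phi$.

Let $V'$ be an isometry onto $(X'\phi)^\perp$, and put $Z=V'^\dagger XV$. The determinant has modulus $\|X'\phi\|\,|\det(Z+\tilde G)|$. Moreover

$$\det(Z^\dagger Z+t)\le\det V^\dagger(X^\dagger X+t)V\le t^{-1}\det(X^\dagger X+t).$$

By Eq. (7), the expectation is at most $6n^{5/2}\|X'\|^2e^\Phi$.

For a unit vector $\phi$, the product $(n/\pi)^ne^{-n\|X\phi\|^2}e^\Phi$ is exactly the density at $\phi$ of a centered complex Gaussian vector $\eta$ with covariance $\Sigma/n$. This density decreases along rays. Integrating over the shell $1-1/n\le\|\eta\|^2\le1$ therefore bounds its integral over $\mathcal B_z$ by

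$$n\,\mathbb P\big(|\langle\eta|O|\eta\rangle-n^{-1}\operatorname{tr}O\Sigma|>\tau/2\big).$$

The quadratic form is $\sum_j\lambda_j\varepsilon_j$, with independent standard exponential variables $\varepsilon_j$. The $\lambda_j$ are the eigenvalues of $\Sigma^{1/2}O\Sigma^{1/2}/n$, so both $|\lambda_j|$ and $\sum_j\lambda_j^2$ are at most $1/(ny)$. The centered moment generating function is then at most $e^{t^2/(ny)}$ for $|t|\le ny/2$. Taking $t=\pm ny\tau/4$ bounds the probability by $2e^{-ny\tau^2/16}$. This proves (a).

(b) Put $Y=X+G$. Jensen's inequality and Eq. (7) give the upper bound on the mean.

For the lower bound take $\epsilon=n^{-5}$ and write

$$\det(Y^\dagger Y+\epsilon)^{-1}=(n/\pi)^n\int e^{-n\|Y\xi\|^2-n\epsilon\|\xi\|^2}d\xi .$$

Average over $G$ and substitute $\eta=\xi/\sqrt{1+\|\xi\|^2}$. The result is

$$\Big(\frac n\pi\Big)^n\int_{\|\eta\|<1}(1+\|\xi\|^2)e^{-n\epsilon\|\xi\|^2}e^{-n\|X\eta\|^2}d\eta\le(1+n^4)\,e^{-\Phi},$$

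where we used $1\le e^{ny(1-\|\eta\|^2)}$. Hence $\mathbb E\ln\det(Y^\dagger Y+\epsilon)\ge\Phi-O(\ln n)$.

Since $\ln(1+x^2)\le x$ for $x\ge0$, removing $\epsilon$ changes the logarithm by at most $n\sqrt\epsilon\,\|Y^{-1}\|$. Let $d_j$ be the distance of column $j$ from the span of the others. Then $\|Y^{-1}\|\le\sum_jd_j^{-1}$ and $\mathbb E\,d_j^{-1}\le\sqrt{\pi n}$. So the mean change is at most $\sqrt\pi$.

Given all other columns, $\det Y$ is affine in one standard complex Gaussian variable $\xi$. The variance of $\ln|c+\xi|$ is bounded uniformly in $c\in\mathbb C$. The Efron–Stein inequality gives variance $O(n)$. ∎

*Proof of Theorem 1.* Take $X=-\Theta W^{-1/2}/\delta$, so that $\Theta-R=-\delta(X+G)W^{1/2}$ and $\phi\propto W^{1/2}\zeta$. With $s=\delta^2y$ one has $\Sigma=\delta^2W^{1/2}Q_s^{-1}W^{1/2}$. The condition on $y$ becomes

$$\delta^2\operatorname{tr}(WQ_s^{-1})=n. \tag{8}$$

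By Eq. (6), $s_*\asymp\delta^{2/(1-\alpha)}$. Thus $s_*^\alpha\asymp\delta^{\omega(\gamma)}$, which exceeds $h^\theta$ by a power of $N$. The errors in Lemma 1 are therefore negligible for $s\asymp s_*$.

The left-hand side of Eq. (8) decreases in $s$. By Lemmas 1 and 2 and Eq. (6), Eq. (8) has a solution $s=(1+o(1))s_*$, uniformly in $z$. In particular $y\asymp\delta^{\omega(\gamma)}\ge h^{1/5}$.

Apply Lemma 3(a) to a fixed multiple of $W^{-1/2}O_aW^{-1/2}$, with $\tau=h^{1/5}$. The norm $\|X'\|$ is polynomially bounded, so the failure probability is $O(e^{-cN^{2/5}})$. Outside this event, every solution of Eq. (4) with $\gamma\in I$ satisfies

$$\frac{\langle\zeta|O_a|\zeta\rangle}{\langle\zeta|W|\zeta\rangle}=\frac{\delta^2}{n}\operatorname{tr}(O_aQ_s^{-1})+o(1)=\frac{\nu^w_{\gamma,s_*}(a_\gamma)}{\nu^w_{\gamma,s_*}(w)}+o(1).$$

Divide by the same relation for $a=1$ and use Eq. (1). This gives $\mathcal H_\psi(a)=\mu_\gamma[\nu^w_{\gamma,s_*}](a)+o(1)$. A finite net of Lipschitz functions proves (i).

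For (ii), let $J(\gamma)$ be the average of $N^{-1}\ln|\det(\Theta-R)|^2$ over the circle $|z|^2=e^{-\gamma}$. By Lemma 3(b), $J(\gamma)$ equals the circle average of

$$N^{-1}\max_s\,[\ln\det Q_s-ns/\delta^2],$$

up to an error of order $N^{-1/2}$ in probability. Since $\partial_s\ln g_s=w/g_s$, Lemma 2 gives

$$\int_\Omega\ln g_s\,dx=-\gamma\int_\Omega\ell\,dx+\mathcal G(s),\qquad \mathcal G(s)\asymp s^\alpha .$$

We evaluate Lemma 1 at the maximizer for an upper bound, and at a small fixed multiple of $s_*$ for a lower bound. With probability tending to one, this yields

$$J(\gamma)+\gamma\int_\Omega\ell\,dx\asymp\delta^{\omega(\gamma)}.$$

Let $\gamma_j$ denote the decay rates of the resonances. The function $\omega$ is strictly decreasing, so for fixed $t>0$ Jensen's formula gives

$$\frac1N\sum_j\big(t-|\gamma-\gamma_j|\big)_+=J(\gamma+t)-2J(\gamma)+J(\gamma-t)\asymp\delta^{\omega(\gamma+t)} .$$

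The window $(\gamma-t,\gamma+t)=(\gamma',\gamma'')$ gives the lower bound in (ii). Slightly larger windows give the upper bound, since $I$ may be slightly enlarged. ∎

*Example systems.*—For smooth kicked maps and quantized cat maps, the condition on $U$ in (Q) is the standard non-stationary phase estimate. For the baker map see Ref. [18]. One may take $P$ to be the position projector on a strip. For a general opening, one may take the spectral projector of $\mathrm{Op}(1_\Omega)$ on $[1/2,1]$.

Condition (C) holds for Anosov maps whose opening consists of Markov rectangles, when the remaining dynamics is mixing and has positive entropy [19]. It is elementary for the baker maps below. For the standard map of Ref. [7], (C) is the customary but unproved assumption.

*Comparison.*—For uniform reflection, $w=1$, Eq. (3) is the natural measure on the opening. Every eigenfunction in $I$ then converges to the measure of Ref. [6], and there is no localization inside the opening.

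The measure of Ref. [7] has density proportional to $e^{(\gamma-\gamma_{\rm nat})t_h}$ with respect to $\mu_{\rm nat}$, where $t_h$ is the integer saddle distance. By Eq. (5), this is exactly what Eq. (3) gives for the profile $w=e^{-\gamma t_h}$. At fixed resolution, Theorem 2 realizes this family for all $\gamma\in I$ simultaneously. It does the same for the measures of Ref. [9], wherever they form an admissible continuous family.

Theorem 2 also realizes families that disagree with both proposals, including pure point measures. Choose two different admissible families. The corresponding propagators agree to order $h^K$, yet their eigenfunctions have different limits at the same decay rate. Hence no measure depending only on $M$, $\Omega$, $\gamma$, and $h$ describes both. Averaging over eigenfunctions does not help, because all of them are affected.

*Dependence on $\gamma$.*—We now prove Theorem 2. The point is that one profile can select different parts of the opening at different decay rates.

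Fix $\epsilon>0$ and put $\sigma=1-\gamma_{\rm nat}/\gamma\in(0,1)$. Choose a finite grid $\gamma^{(k)}$ in $I$, including its endpoints, such that $\nu_\gamma$ varies by less than $\epsilon$ in $d_W$ on each grid interval. Let $\sigma_k$ be the corresponding values of $\sigma$.

For all large $\lambda$ there are disjoint Borel sets $E_k\subset\Omega$ with two properties:

- $\mu_{\rm nat}(E_k)=e^{-\lambda\sigma_k^2/2}$;
- the normalized restriction of $\mu_{\rm nat}$ to $E_k$ is within $\epsilon$ of $\nu_{\gamma^{(k)}}$.

To construct them, approximate each $\nu_{\gamma^{(k)}}$ by finitely many point masses in the support of $\mu_{\rm nat}|_\Omega$. This support has no isolated points, so all the points can be chosen distinct. Small disjoint discs about them have positive mass. Since there are no atoms, they contain subsets of any sufficiently small prescribed mass.

Set $w=e^{-\lambda\sigma_k}$ on $E_k$ and $w=1$ elsewhere. By Eq. (6),

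$$\int_{E_k}F_\gamma(sw)\,d\mu_{\rm nat}\asymp s^{-\sigma}e^{\lambda\sigma^2/2}\,e^{-\lambda(\sigma-\sigma_k)^2/2},$$

with constants independent of $\lambda$, $s$, and $\gamma$. The rest of $\Omega$ obeys the same upper bound with $\sigma_k$ replaced by $0$.

As $\lambda\to\infty$, the mass therefore concentrates on the sets belonging to the two grid points adjacent to $\gamma$. The density is constant on each $E_k$. So for large $\lambda$,

$$d_W(\nu^w_{\gamma,s},\nu_\gamma)\le3\epsilon\qquad\text{for all }\gamma\in I,\ s>0 .$$

Replace $w$ by a Lipschitz function with values in $[e^{-\lambda},1]$ that is close to $w$ in $L^1(\mu_{\rm nat})$. By Eq. (6), the bound persists with $4\epsilon$, uniformly in $s$ and $\gamma$.

For $\epsilon=1/m$, Theorem 1 supplies a number $h_m$ with the following property. For each $h<h_m$, some realization with $\|G\|\le3$ satisfies (i) and (ii) to accuracy $1/m$. For (ii) we use endpoints on a grid of mesh $1/m$. Take $h_m$ decreasing to zero, and use this $U_R$ as $U'$ for $h_{m+1}\le h<h_m$.

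Since $w\le1$, the bound $\|U'-U\|=O(h^K)$ is independent of $m$. The map $(\gamma,\nu)\mapsto\mu_\gamma[\nu]$ is continuous at each $(\gamma,\nu_\gamma)$, and $I$ is compact. This gives the uniform convergence. Monotonicity of the count and continuity of $\omega$ extend (ii) to all endpoints. ∎

*Dependence on $h$.*—We turn to the classical convergence question of Ref. [7]. Cut $[0,1)$ into intervals of lengths $r_a$, and let $f_a$ be the increasing affine map onto the $a$th interval. The baker map is $M(f_a(q),p)=(q,f_a(p))$.

The opening is a nonempty union of its vertical strips, not including the two outer ones. Let $\mathcal A$ label the remaining strips, and let $\mathcal C$ be the Cantor set generated by the maps $f_a$, $a\in\mathcal A$. Let $m_\beta$ be the law of $f_{a_1}\circ f_{a_2}\circ\cdots(0)$, for independent letters in $\mathcal A$ with probabilities proportional to $r_a^\beta$.

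The saddle is $\Gamma_{\rm s}=\mathcal C\times\mathcal C$. Condition (C) holds with

$$b=1,\qquad e^{-\gamma_{\rm nat}}=\sum_{a\in\mathcal A}r_a,\qquad \mu_{\rm nat}=dq\,m_1(dp).$$

The measure $\mu_\gamma^\epsilon$ of Ref. [7], with resolution $\epsilon=\sqrt{\hbar/2}$, is given by Eq. (1) with

$$d\nu\propto e^{(\gamma-\gamma_{\rm nat})t}\,1_\Omega\,d\mu_{\rm nat},\qquad t=\min\{j\ge0:d(M^{-j}x,\Gamma_{\rm s})\le\epsilon\}.$$

**Theorem 3.** *Let $\gamma>\gamma_{\rm nat}$, and define $\beta>1$ by $\sum_{a\in\mathcal A}r_a^\beta=e^{-\gamma}$. If the numbers $\ln r_a$, $a\in\mathcal A$, are not all integer multiples of one number, then as $\epsilon\to0$*

$$\mu_\gamma^\epsilon\longrightarrow \text{const}\cdot d(q,\mathcal C)^{\beta-1}\,dq\;m_\beta(dp). \tag{9}$$

*Otherwise $\mu_\gamma^\epsilon$ has no limit.*

*Proof.* Write $D=d(q,\mathcal C)$. Since $0,1\in\mathcal C$, one has $d(f_a(q),\mathcal C)=r_aD$ for $a\in\mathcal A$. Hence

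$$d(M^{-j}x,\Gamma_{\rm s})=De^{-T_j},\qquad T_j=-\sum_{i\le j}\ln r_{a_i},$$

where the $a_i$ are the letters of $p$. So $t$ is the first time at which $T_j\ge u:=\ln(D/\epsilon)$. For each word $A$ of length $j$,

$$e^{(\gamma-\gamma_{\rm nat})j}m_1(A)=e^{(\beta-1)T_j}m_\beta(A).$$

Sum this over the words that end at time $t$. For a fixed word $A$ of length $k$ and small $\epsilon$, we get

$$\epsilon^{\beta-1}\int_Ae^{(\gamma-\gamma_{\rm nat})t}dm_1=D^{\beta-1}m_\beta(A)\,\chi(u-T_k(A)),$$

where $\chi(u)=\int e^{(\beta-1)(T_t-u)}dm_\beta$.

The overshoot $T_t-u$ is bounded for $u>0$. In the non-lattice case it converges in distribution as $u\to\infty$, by the renewal theorem [20]. Thus $\chi$ tends to a positive constant. Dominated convergence in $q$ proves Eq. (9) on $\Omega$.

The right-hand side of Eq. (9) is conditionally invariant with rate $\gamma$, by the scaling of $D$. It gives no mass to the discontinuities. Equation (1) therefore extends the convergence to $\Gamma$.

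In the lattice case with span $\lambda$, the renewal theorem gives instead

$$\chi(u)=(c+o(1))\,e^{(\beta-1)(\lambda\lceil u/\lambda\rceil-u)} .$$

Along $\epsilon=\epsilon_0e^{-k\lambda}$, the limiting density in $q$ is a step function that jumps where $D\in\epsilon_0e^{\lambda\mathbb Z}$. It depends on $\epsilon_0$, so there is no limit. ∎

In the limit, the localization found in Ref. [7] becomes a power of the geometric distance to the saddle. The transverse weights change as well. In the non-lattice case $m_\beta$ and $m_1$ are mutually singular, so the limit (9) is singular with respect to $\mu_{\rm nat}$, although every $\mu_\gamma^\epsilon$ has a density.

*Discussion.*—With a weakly and randomly reflecting opening, all resonance eigenfunctions in a decay-rate window above $\gamma_K$ are described by Eqs. (1) and (3). Varying the reflection profile produces every admissible continuous family of conditionally invariant measures. So the robust, purely classical statement of quantum ergodicity has no counterpart for these decay rates.

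The results do not determine the limit for a particular unperturbed propagator, such as the Floquet operator of the standard map. They therefore do not contradict the numerical evidence of Ref. [9]. The resonances counted in Theorem 1 are governed by the reflection, and their number need not follow the fractal Weyl law. What Theorem 2 shows is that a proof of any such conjecture at decay rate $\gamma>\gamma_K$ must use properties of the propagator that an $O(h^K)$ perturbation can destroy.

The threshold $\gamma_K$ has not been optimized, and Theorem 3 is proved only for baker maps. Extending the theorems to flows and to partial escape remains to be done.

**References**

[1] A. I. Shnirelman, Usp. Mat. Nauk **29**, 181 (1974); Y. Colin de Verdière, Commun. Math. Phys. **102**, 497 (1985); S. Zelditch, Duke Math. J. **55**, 919 (1987).

[2] G. Casati, G. Maspero, and D. L. Shepelyansky, Physica D **131**, 311 (1999).

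[3] J. P. Keating, M. Novaes, S. D. Prado, and M. Sieber, Phys. Rev. Lett. **97**, 150406 (2006).

[4] S. Nonnenmacher and M. Rubin, Nonlinearity **20**, 1387 (2007).

[5] J. P. Keating, S. Nonnenmacher, M. Novaes, and M. Sieber, Nonlinearity **21**, 2591 (2008).

[6] M. J. Körber, A. Bäcker, and R. Ketzmerick, Phys. Rev. Lett. **115**, 254101 (2015).

[7] K. Clauß, M. J. Körber, A. Bäcker, and R. Ketzmerick, *Resonance eigenfunction hypothesis for chaotic systems*, arXiv:1803.02631.

[8] J. R. Schmidt and R. Ketzmerick, *Resonance states of the three-disk scattering system*, arXiv:2308.12783.

[9] R. Ketzmerick, F. Lorenz, and J. R. Schmidt, *Semiclassical limit of resonance states in chaotic scattering*, arXiv:2408.17088.

[10] K. Clauß and R. Ketzmerick, *Local random vector model for semiclassical fractal structure of chaotic resonance states*, arXiv:2112.12626.

[11] M. F. Demers and L.-S. Young, Nonlinearity **19**, 377 (2006).

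[12] H. Schomerus and J. Tworzydło, Phys. Rev. Lett. **93**, 154102 (2004).

[13] O. Feldheim, E. Paquette, and O. Zeitouni, *Regularization of non-normal matrices by Gaussian noise*, arXiv:1404.3491.

[14] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970).

[15] Y. V. Fyodorov, *Kac-Rice inspired approach to non-Hermitian random matrices*, arXiv:2506.21058.

[16] S. Dubova, K. Yang, H.-T. Yau, and J. Yin, *Gaussian statistics for left and right eigenvectors of complex non-Hermitian matrices*, arXiv:2403.19644.

[17] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chap. 6.

[18] M. Degli Esposti, S. Nonnenmacher, and B. Winn, Commun. Math. Phys. **263**, 325 (2006).

[19] N. Chernov and R. Markarian, *Ergodic properties of Anosov maps with rectangular holes*, Bol. Soc. Bras. Mat. **28**, 271 (1997).

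[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XI.
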